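\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\St}{{\rm St}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm1}{Theorem A}
\newtheorem*{thm2}{Theorem B}
\newtheorem*{thm3}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The decomposition of Lie powers for $\GL(2,K)$]{The decomposition of Lie powers for $\GL(2,K)$ in degrees not divisible by $p^2$}
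\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the natural module for $\GL(2,K)$, where $K$ is an infinite field of prime characteristic $p$. The indecomposable summands of the Lie power $L^r(E)$, and their multiplicities, are known when $p$ does not divide $r$. We determine them whenever $p^2$ does not divide $r$. The non-tilting summands form a two-parameter family. The multiplicities of the tilting summands are given by a character formula with a correction term read off from base $p$ digits. This formula also counts the projective summands of the Lie module labelled by two-part partitions. Along the way we find the Jordan form of a fixed-point-free permutation of order $p$ on every simple module labelled by a two-part partition.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an infinite field of prime characteristic $p$ and let $E$ be the natural module for $G=\GL(2,K)$. The degree $r$ part $L^r(E)$ of the free Lie algebra on $E$ is a submodule of $E^{\otimes r}$. The decomposition problem asks for its indecomposable summands and their multiplicities. Polynomial modules of a fixed degree have the same homomorphisms over $G$ as over $H=\SL(2,K)$, so we may work with $H$. We write $T(n)$ for the indecomposable tilting $H$-module of highest weight $n$, and regard formal characters as Laurent polynomials in $z$. In degree $r$ the weight $n$ corresponds to the partition $\lambda=((r+n)/2,(r-n)/2)$, and $T(n)$ occurs in $E^{\otimes r}$ with multiplicity $\dim D^\lambda$. Here $D^\lambda$ is the simple $KS_r$-module labelled by $\lambda$, read as zero if $\lambda$ is not $p$-regular.

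In a degree $k$ prime to $p$ the Lie power splits off the tensor power, and so
\begin{equation}\label{coprime}
L^k(E)\cong\bigoplus_m l_m T(m).
\end{equation}
Donkin and Erdmann~\cite{DE} expressed these multiplicities through Brauer characters. Equivalently, $l_m$ is the coefficient of $\ch T(m)$ in Brandt's character
\begin{equation}\label{brandt}
\ch L^k(E)=\frac1k\sum_{d\mid k}\mu(d)(z^d+z^{-d})^{k/d}.
\end{equation}
The characters of the $T(m)$ are known, so this settles the problem in these degrees.

When $p$ divides $r$, the module $L^r(E)$ need not be tilting and its character does not determine it. Kov\'acs and St\"ohr~\cite{KS} solved the problem for the finite group $\GL(2,p)$, which has only finitely many indecomposable modules. Over an infinite field, Bryant and St\"ohr~\cite{BSt} treated $r=p$. Erdmann and Schocker~\cite{ES} considered $r=pk$ with $p\nmid k$, for general linear groups of rank at least $r$. They matched the summands of $L^k$ with those summands of $L^r$ which do not occur in the tensor power, and gave explicit characters for $k=2$. Bryant and Schocker~\cite{BS} reduced arbitrary degrees to powers of $p$, at the cost of replacing $E$ by other tilting modules. Bryant and Johnson~\cite{BJ} and Erdmann and Johnson~\cite{EJ} showed that nearly every summand of $E^{\otimes r}$ occurs in $L^r(E)$. For $p=2$ the latter authors, using work of St\"ohr~\cite{S}, also bounded the multiplicities from below and proved that $L^r(E)$ is not tilting for even $r>6$.

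These results leave open both the exact multiplicities and the list of non-tilting summands. We determine both in all degrees $r=pk$ with $p\nmid k$.

\begin{thm1}
There are pairwise non-isomorphic indecomposable $H$-modules $Z(w,s)$, for $w\geq0$ and $|s|\leq p-1$, with the following properties.
\begin{itemize}
\item[(i)] $Z(0,p-2)\cong T(p-2)$, and no other $Z(w,s)$ is a tilting module.
\item[(ii)] Put $Z_0=0$ and
$$
Z_m=\begin{cases}
Z(0,p-1-m)&\text{if } 1\leq m\leq p-2,\\
Z(w,0)&\text{if } m=pw+p-1,\\
Z(w,i)\oplus Z(w,-i)&\text{if } m=pw+p-1+i,\ 0<i<p.
\end{cases}
$$
If $r=pk$ with $p\nmid k$, and $l_m$ is as in \eqref{coprime}, then there are integers $t_n\geq0$ such that
$$L^r(E)\cong\bigoplus_m l_mZ_m\ \oplus\ \bigoplus_n t_nT(n).$$
\end{itemize}
\end{thm1}

The module $Z(w,s)$ is characterized in Proposition~\ref{Zws}.

To state the formula for $t_n$, let $P\leq S_p$ be generated by a $p$-cycle and let $N$ be its normalizer. Let $R$ be the Green ring of $KN$ modulo projectives. As recalled in Section 2, $R$ is generated by a unit $q$ and elements $\br{0},\ldots,\br{p}$, where $\br0=\br p=0$, $\br1=1$ and
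\begin{equation}\label{ring}
\br2\br\ell=\br{\ell-1}+\br{\ell+1},\qquad q^{p-1}\br\ell=\br{p-\ell}\qquad(0<\ell<p).
\end{equation}
The elements $q^s\br\ell$ with $0<\ell<p$, $1-p<s\leq p-1$ and $s+\ell$ odd form a basis of $R$. Such an element is the class of an indecomposable module of dimension $\ell$. Define $\eta:R\to\mathbb Z$ on this basis by
\begin{equation}\label{eta}
\eta(q^s\br\ell)=\begin{cases}\ell-p&\text{if }-\ell<s<\ell-1,\\ \ell&\text{otherwise.}\end{cases}
\end{equation}
Next we define $\kappa(b,a)\in R$ for $b\geq1$ and $a\geq0$. If $a\geq b$ it is zero. Otherwise write $b=pb'+i$ and $a=pa'+j$ with $0\leq i,j<p$, and put
\begin{equation}\label{kappa}
\kappa(b,a)=\begin{cases}\br{i-j}&\text{if }a'=b',\\
q^{(p-1)(b'-a')}\,\{i\}\,\br j\,\kappa(b',a')&\text{if }a'<b',\end{cases}
\end{equation}
where $\{0\}=1$ and $\{i\}=q^i+q^{-i}$ for $i>0$. Thus $\kappa(b,a)$ has one factor for each base $p$ digit, up to the highest one at which $a$ and $b$ differ. For $p=2$ we have $R=\mathbb Z$ and $q=1$, and $\eta$ is the identity.

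\begin{thm2}
Let $r=pk$ with $p\nmid k$, let $\lambda=(\lambda_1,\lambda_2)$ be a partition of $r$, and put $n=\lambda_1-\lambda_2$. Let $\beta^\lambda$ be the Brauer character of $D^\lambda$ and let $\pi$ be an $r$-cycle. Then
$$
t_n=\frac1r\sum_{d\mid k}\mu(d)\beta^\lambda(\pi^{r/d})\ -\ \frac1p\sum_m l_m\,\eta\bigl(\kappa(m+1,\lfloor n/p\rfloor)\bigr),
$$
where the second sum is omitted unless $n\equiv0$ or $-2\pmod p$. If $\lambda$ is $p$-regular, then $t_n$ is also the multiplicity of the projective cover of $D^\lambda$ as a summand of the Lie module $\Lie(r)$ of $S_r$.
\end{thm2}

The first term is the coefficient of $\ch T(n)$ in $\frac1r\sum_{d\mid k}\mu(d)(z^d+z^{-d})^{r/d}$, so every ingredient is explicit. The second term comes from the next theorem. If $Y$ is a tilting module, let $D_n(Y)$ be the quotient of $\Hom_H(T(n),Y)$ by the maps which are not split injections. Its dimension is the multiplicity of $T(n)$ in $Y$. For $Y=T(m)^{\otimes p}$ it is an $N$-module, by place permutations.

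\begin{thm3}
If $n\equiv pm$ or $pm-2\pmod{2p}$, then the class of $D_n(T(m)^{\otimes p})$ in $R$ is $\kappa(m+1,\lfloor n/p\rfloor)$. Otherwise $D_n(T(m)^{\otimes p})$ is projective.
\end{thm3}

Theorem C is proved in Section 3. The idea of viewing a $p$th tensor power modulo projective $KP$-modules is familiar from the Frobenius functor of tensor categories~\cite{EO}. We apply it to modules for a Borel subgroup, over which tilting modules have short filtrations. In Section 4 we study $p$th symmetric powers, and in Section 5 we prove Theorems A and B. We do not solve the problem in degrees divisible by $p^2$.

\section{Representations of $\SL(2,K)$ and of $N$}
All modules are finite-dimensional, and modules for algebraic groups are rational.

\medskip
{\bf 2.1 } \ We write $L(m)$, $\Delta(m)$ and $\nabla(m)$ for the simple, Weyl and dual Weyl modules of $H$. The Frobenius kernel is $H_1$, the Frobenius twist of $V$ is $V^F$, and $\St=L(p-1)$. We need the following standard facts (see~\cite{D} and \cite[Part II]{J}).
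\begin{itemize}
\item[(2.1a)] $T(m)=L(m)=\Delta(m)$ for $m<p$. For $0<i<p$, the module $T(p-1+i)$ has Weyl factors $\Delta(p-1\pm i)$ and character $(z^i+z^{-i})\ch\St$. If $p-1\leq c\leq2p-2$ then $T(c+pw)\cong T(c)\otimes T(w)^F$. If $1\leq s\leq p$ then $\Delta(ps-1)\cong\nabla(ps-1)\cong\St\otimes L(s-1)^F$.
\item[(2.1b)] A tilting module is called \emph{negligible} if it has no summand $T(m)$ with $m<p-1$. Equivalently, it is a summand of $\St\otimes T$ for some tilting module $T$. For $0\leq u<p$, the $H_1$-injective hull of $L(u)$ is $T(2p-2-u)$.
\item[(2.1c)] Weights $m,n$ are \emph{linked} if $m+1\equiv\pm(n+1)\pmod{2p}$. Every module is the direct sum of its components in the linkage classes. For $0\leq c\leq p-2$, the class of $c$ contains one weight $n$ for each value of $\lfloor n/p\rfloor$. If also $0\leq c'\leq p-2$, then tensoring with $L(|c-c'|)$ and projecting is an equivalence from the class of $c$ to that of $c'$. It sends $T(n)$ to $T(n')$, where $\lfloor n'/p\rfloor=\lfloor n/p\rfloor$.
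\item[(2.1d)] If $T$ is tilting, then $\Ext^i_H(T,L(n))=0$ for $i>\lfloor n/p\rfloor$. (Use induction: the composition factors $L(n')$ of $\nabla(n)/L(n)$ have $\lfloor n'/p\rfloor<\lfloor n/p\rfloor$.)
\end{itemize}
Define $\Psi_u(Y)$ by $\Psi_u(Y)^F=\Hom_{H_1}(L(u),Y)$. Then $\Psi_u(Y\otimes V^F)=\Psi_u(Y)\otimes V$. The functor $\Psi_u$ sends $T(2p-2-u+pw)$ to $T(w)$ and kills the other negligible $T(m)$. Hence, naturally in the negligible tilting module $Y$,
\begin{equation}\label{descent}
D_{2p-2-u+pw}(Y)\cong D_w(\Psi_u(Y)).
\end{equation}
For tilting $Y$, the space $D_n(Y)$ may also be described as the image of the natural map $\Hom_H(\Delta(n),Y)\to\Hom_H(Y,\nabla(n))^*$. We have $D_n(E^{\otimes r})\cong D^\lambda$ (see~\cite{E}).

\medskip
{\bf 2.2 } \ Let $B$ be the group of upper triangular matrices in $H$, with unipotent radical $U$. A $B$-module is a graded module for the algebra $K[e_0,e_1,\ldots]/(e_0^p,e_1^p,\ldots)$, where $e_j$ is the $p^j$th divided power of $e=e_0$ and raises weights by $2p^j$. We call it \emph{$e$-free} if it is free over $K[e]/(e^p)$, that is, projective for the Frobenius kernel $U_1$. A tilting module is $e$-free if and only if it is negligible.

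Let $K_s$ be the one-dimensional $B$-module of weight $s$. The action of $e$ on any $B$-module $V$ is a homomorphism $V\otimes K_{s+2}\to V\otimes K_s$. For $H$-modules $V$ and $V'$, the cohomology of line bundles on $H/B$ gives
\begin{equation}\label{BH}
\RHom_B(V,V'\otimes K_s)\cong\begin{cases}
\RHom_H(V,V'\otimes\nabla(-s))&s\leq0,\\
0&s=1,\\
\RHom_H(V,V'\otimes\Delta(s-2))[-1]&s\geq2.
\end{cases}
\end{equation}
Since $\St$ is $e$-free of rank one, there are exact sequences
\begin{gather}
0\to K_p\to\St\otimes K_1\to L(p-2)\to0,\label{seq1}\\
0\to K_{2p}\to\St\otimes K_{p+1}\stackrel{e}{\to}\St\otimes K_{p-1}\to K\to0.\label{seq2}
\end{gather}
Let $x\in\Ext^2_B(K,K_{2p})$ be the class of \eqref{seq2}. From $0\to K_1\to E\to K_{-1}\to0$ we also obtain
\begin{equation}\label{seq3}
0\to\St\otimes K_p\to\St\otimes E^F\to\St\otimes K_{-p}\to0.
\end{equation}

\begin{lemma}\label{pullback}
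Let $0<i<p$. The pullback of \eqref{seq3} along $e^{p-i}:\St\otimes K_{p-2i}\to\St\otimes K_{-p}$ has middle term $T(p-1+i)\otimes K_{p-i}$.
\end{lemma}

\begin{proof}
By (2.1a), $T(p-1+i)$ is $e$-free on generators $v_\pm$ of weights $1-p\pm i$. Comparing weights shows that $e_j$ acts as zero for $j\geq2$, that $e_1v_+=0$, and that $e_1v_-$ is a multiple of $e^{p-i}v_+$. This multiple is non-zero, since $T(p-1+i)$ is indecomposable over $B$ by \eqref{BH}. After rescaling we have $e_1v_-=e^{p-i}v_+$. The pullback has the same presentation, with all weights raised by $p-i$.
\end{proof}

{\bf 2.3 } \ Write $N=P\rtimes Q$, with $Q$ cyclic of order $p-1$. Choose a generator $y$ of the radical of $KP$ which is an eigenvector for $Q$, and let $\chi$ be the corresponding one-dimensional $N$-module. For $1\leq\ell\leq p$ let $J_\ell$ be the uniserial module with composition factors $\chi^{1-\ell},\ldots,\chi^{-1},K$, read from the top. Every indecomposable $N$-module has the form $\chi^t\otimes J_\ell$, and this is projective if and only if $\ell=p$. For $\ell<p$ we have $\Omega J_\ell=\chi^{p-\ell}\otimes J_{p-\ell}$, so $\Omega^2J_\ell=\chi\otimes J_\ell$. There is an almost split sequence
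$$0\to\chi\otimes J_\ell\to(\chi\otimes J_{\ell+1})\oplus J_{\ell-1}\to J_\ell\to0,$$
whose middle term is isomorphic to $\chi\otimes J_2\otimes J_\ell$.

Let $q\in R$ be the class of $\Omega K$ and $\br\ell$ the class of $\Omega^{\ell-1}J_\ell$. The facts above give \eqref{ring} and the stated basis of $R$. They also show that the almost split sequence from $\Omega Y$ to $\Omega^{-1}Y$ has middle term of class $\br2Y$. Here, and later, we use the same symbol for a module and its class. If $p$ is odd, then the dimension of the indecomposable module $q^s\br\ell$ is congruent to $s+1$ modulo $2$, for every $s$ and $0<\ell<p$.

We call a map $g$ of $N$-modules \emph{radical} if none of its components between non-projective indecomposable summands is an isomorphism. The non-projective indecomposables are exactly those of dimension prime to $p$. So $g$ is radical if and only if $gg'$ has trace zero for every map $g'$ in the opposite direction. Taking partial traces, we see that $g\otimes1$ is then radical as well.

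\begin{lemma}\label{AR}
Let $p$ be odd. Let $Y=Y_1\oplus Y_2$ be an $N$-module whose non-projective indecomposable summands all have dimensions of the same parity. Suppose that
$$\Omega Y\to Y'\to\Omega^{-1}Y\stackrel{\delta}{\to}Y$$
is a triangle in the stable category, with $Y'=(q+q^{-1})Y_1+\br2Y_2$ in $R$. Then $\delta g=0$ for every radical map $g$ into $\Omega^{-1}Y$.
\end{lemma}

\begin{proof}
Let $X=\Omega Y$ and $Z=\Omega^{-1}Y$ have no projective summands, and represent $\delta$ by an exact sequence $0\to X\to X'\to Z\to0$. By hypothesis there is a second sequence with the same ends and a stably isomorphic middle term, which is a direct sum of split and almost split sequences. Projective modules are determined by their composition factors, so the two middle terms are isomorphic.

For any $V$, the connecting map $\Hom_N(V,Z)\to\Ext_N^1(V,X)$ has rank
$$\dim\Hom_N(V,X)+\dim\Hom_N(V,Z)-\dim\Hom_N(V,X')$$
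for both sequences. From the second sequence, this is zero if $V$ is indecomposable and not a summand of $Z$. A radical map into $Z$ factors through the middle terms of the almost split sequences ending in the summands of $Z$. By parity, no indecomposable summand of these middle terms is a summand of $Z$.
\end{proof}

\section{The $p$th tensor power of a tilting module}
In this section we prove Theorem C. We first extend $D_n$ to $B$-modules. For given $m$ and $n$, the proof applies multiplicity functors to only finitely many tilting modules. Fix $\rho\equiv-1\pmod p$ larger than $n$ and all their weights.

The endomorphism algebra of $\bigoplus_{c\leq\rho}T(c)$ is quasi-hereditary~\cite{R}, so it has finite global dimension. On tilting modules with weights at most $\rho$, the simple functor $D_n$ therefore has a finite minimal projective resolution $\Hom_H(C_n,-)$. Here $C_n$ is a bounded complex of tilting modules in the linkage class of $n$. For a bounded complex $Y$ of $(B\times N)$-modules put
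$$\Phi_n(Y)=\RHom_B(C_n,Y).$$
We regard this as an object of the stable category of $KN$, which is the quotient of $D^b(KN)$ by the perfect complexes~\cite{Ri}; the shift $[-1]$ becomes $\Omega$. The functor $\Phi_n$ is exact and commutes with tensoring by $N$-modules. If $Y$ is an $(H\times N)$-module which is tilting with weights at most $\rho$, then $\Phi_n(Y)\cong D_n(Y)$ naturally, by \eqref{BH}.

\begin{lemma}\label{vanish}
Let $C$ be a bounded complex of $B$-modules and $Y$ a $(B\times N)$-module. If $\RHom_B(C,\widehat H^j(P,Y))=0$ for all $j$, then $\RHom_B(C,Y)$ is stably zero.
\end{lemma}

\begin{proof}
Compute $\RHom_B(C,Y)$ by the weight zero part of the normalized Hochschild complex of $U$. This is a bounded complex, and each term is a finite direct sum of weight spaces of $Y$. Applying $\widehat H^j(P,-)$ termwise gives the corresponding complex for $\widehat H^j(P,Y)$, which is exact. Hence the Tate hypercohomology of $P$ vanishes. This means that the complex is stably zero over $P$, and so over $N$.
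\end{proof}

For $B$-modules $V$ and $V'$, the map $v\mapsto v^{\otimes p}$ identifies $\widehat H^j(P,V'\otimes V^{\otimes p})$ with $V'\otimes V^F$. Since $T(m)^F$ lies in the linkage class of $pm$, Lemma~\ref{vanish} already proves the second sentence of Theorem C. We say that $V$ has \emph{parity} $w$ if all its weights are congruent to $w$ modulo $2$.

\begin{lemma}\label{translate}
Let $0\leq c\leq p-2$. Let $n$ be linked to $pw+c$ and $n'$ to $pw$, with $\lfloor n/p\rfloor=\lfloor n'/p\rfloor$. There is a morphism of exact functors $\Phi_{n'}(Y)\to\Phi_n(L(c)\otimes Y)$ which is an isomorphism when $Y=V^{\otimes p}$ and $V$ has parity $w$.
\end{lemma}

\begin{proof}
The classes of $pw+c$ and $pw$ are those of $c$ and $0$ if $w$ is even, and those of $p-2-c$ and $p-2$ if $w$ is odd. By (2.1c) and the choice of $\rho$, we have $L(c)\otimes C_n\cong C_{n'}\oplus C$, where $C$ has no component in the class of $pw$. As $L(c)$ is self-dual, this gives the morphism. The module $V^F$ is filtered by modules $K_{ps}$ with $s\equiv w\pmod 2$, so $\RHom_B(C,V^F)=0$ by \eqref{BH}. Now apply Lemma~\ref{vanish}.
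\end{proof}

For a $B$-module $V$ of parity $w$ and $a\geq0$ we put
$$\cD_a(V)=\Phi_n(V^{\otimes p}),\quad\text{where $n$ is linked to $pw$ and }\lfloor n/p\rfloor=a.$$
We must show that $\cD_a(T(m))=\kappa(m+1,a)$. If $a>m$ then both sides vanish, since the weights of $T(m)^{\otimes p}$ are at most $pm$.

Let $0\to V'\to V\to V''\to0$ be exact. The kernel of $V^{\otimes p}\to V''^{\otimes p}$, taken modulo $V'^{\otimes p}$, is free over $P$. By Lemma~\ref{vanish}, therefore, $\cD_a$ \emph{takes short exact sequences to triangles}, naturally in the sequence.

Now tensor \eqref{seq1} with $V^{\otimes p}$ and apply $\Phi_n$, where $n$ is linked to $p(w+1)$ and $\lfloor n/p\rfloor=a$. Using Lemma~\ref{translate} with $c=p-2$, the connecting map becomes a natural map
$$\gamma:\Omega\cD_a(V)\to\cD_a(V\otimes K_1),$$
with cone $\Phi_n(\St\otimes K_1\otimes V^{\otimes p})$. It comes from a morphism of exact functors, so it commutes up to sign with the connecting maps of the triangles just described.

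We record two consequences of (2.1a).
\begin{itemize}
\item[(3a)] Let $T$ be tilting, $0\leq c<p$, $n\not\equiv-1\pmod p$ and $a=\lfloor n/p\rfloor$. Then $T(n)$ is a summand of the tilting module $\St\otimes L(c)\otimes T^F$ only if $a\geq1$ and $T(a-1)$ is a summand of $T$.
\item[(3b)] Let $m+1=pb'+i$ with $0<i<p$. Then $E\otimes T(m)$ has one summand $T(m+1)$ and, if $i\geq2$, one summand $T(m-1)$. All its other summands have highest weight less than $pb'$.
\end{itemize}

\begin{lemma}\label{twist}
Let $T$ be a tilting module of fixed parity and let $|s|\leq p$. Then $\gamma$ is an isomorphism for $V=T\otimes K_s$, provided that $s=0$ or that $L(|s|-1)\otimes T$ has no summand $T(a-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{vanish} it suffices to show that $\RHom_B(C_n,\St\otimes T^F\otimes K_{1+ps})=0$. For $s=0$ this is immediate from \eqref{BH}. Otherwise \eqref{BH} and (2.1a) identify it, up to shift, with $D_n(\St\otimes\St\otimes(L(|s|-1)\otimes T)^F)$. This vanishes by (3a).
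\end{proof}

\begin{lemma}\label{top}
Let $a=pa'+j$ with $0\leq j<p$, and let $1\leq\ell\leq p-j$. Then $\cD_a(T(a+\ell-1))=\br\ell$.
\end{lemma}

\begin{proof}
Put $m=a+\ell-1$ and let $v$ be a highest weight vector of $T(m)$. If $\ell=1$ then $n=pm$, and the multiplicity space is the trivial module spanned by $v^{\otimes p}$.

If $\ell=2$ then $n=pm-2$ and $p\nmid m$. By linkage, the $(m-2)$-weight space of $T(m)$ is spanned by $fv$, where $f$ is the lowering operator. The $n$-weight space of $T(m)^{\otimes p}$ is thus the permutation module on the vectors $v\otimes\cdots\otimes fv\otimes\cdots\otimes v$, which is the projective cover of $K$. The operator $e$ sends each of these vectors to $mv^{\otimes p}$, and $f(v^{\otimes p})$ is their sum. So the multiplicity space is the radical modulo the socle of this module, which is $\Omega J_2=\br2$.

Suppose that the result holds for $\ell$ and $\ell-1$, where $2\leq\ell<p-j$. Then $p$ is odd. Apply $\cD_a$ to $0\to T(m)\otimes K_1\to T(m)\otimes E\to T(m)\otimes K_{-1}\to0$. By Lemma~\ref{twist} (with $s=0,-1$) and (3b) we obtain a triangle
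$$\Omega\br\ell\to\cD_a(T(m+1))\oplus\br{\ell-1}\to\Omega^{-1}\br\ell\to\br\ell.$$
It does not split, since $\br{\ell-1}$ has odd dimension and $\Omega^{\pm1}\br\ell$ have even dimension. A non-projective indecomposable $N$-module has no repeated composition factor, so the last map is unique up to a scalar. The triangle is therefore almost split, with middle term $\br2\br\ell$. By \eqref{ring}, $\cD_a(T(m+1))=\br{\ell+1}$.
\end{proof}

For a tilting module $W$ we write $\tW=\St\otimes W^F$.

\begin{lemma}\label{steinberg}
Let $W$ be a tilting module of parity $w$, and let $a=pa'+j$ with $0\leq j<p$. Then $\cD_a(\tW)=q^{(p-1)(w+1-a')}\br j\cD_{a'}(W)$.
\end{lemma}

\begin{proof}
If $a=0$ then both sides vanish, since $\tW^{\otimes p}$ is negligible. Let $a\geq1$. The relevant weight is $n=2p-2-u+p(a-1)$, with $u=0$ or $u=p-2$. The weights of $\St^{\otimes p}$ are at most $p(p-1)$, so those of $\Psi_u(\St^{\otimes p})$ are at most $p-2$. Hence, as $(H\times N)$-modules,
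$$\Psi_u(\St^{\otimes p})\cong\bigoplus_{c=0}^{p-2}L(c)\otimes A_c,\qquad A_c=D_{2p-2-u+pc}(\St^{\otimes p}).$$
By \eqref{descent},
\begin{equation}\label{sum}
\cD_a(\tW)\cong\bigoplus_{c=0}^{p-2}A_c\otimes D_{a-1}(L(c)\otimes W^{\otimes p}).
\end{equation}
By Lemma~\ref{vanish}, the term for $c$ is stably zero unless $a-1$ is linked to $pw+c$. If $j=0$ there is no such $c$. If $j>0$ there is exactly one: $c=j-1$ if $a'\equiv w\pmod 2$, and $c=p-1-j$ otherwise. For this $c$ the second factor is $\cD_{a'}(W)$, by Lemma~\ref{translate}. Moreover $2p-2-u+pc\equiv n-p^2w\pmod{2p}$, so this weight is linked to $p(p-1)$. Thus $A_c=\cD_{c+1}(\St)=\br{p-1-c}$, by Lemma~\ref{top}. This is $q^{p-1}\br j$ in the first case and $\br j$ in the second.
\end{proof}

\begin{lemma}\label{radical}
Let $p$ be odd, $W=T(w)$ and $a<p(w+1)$. Then the map $\cD_a(e):\cD_a(\tW\otimes K_2)\to\cD_a(\tW)$ is radical.
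\end{lemma}

\begin{proof}
We may assume that $a\geq1$. Consider $x\otimes1:\tW^{\otimes p}[-2]\to K_{2p}\otimes\tW^{\otimes p}$. By Lemma~\ref{vanish}, \eqref{BH} and (3a), the functor $\Phi_n$ kills $\St\otimes K_{p\pm1}\otimes\tW^{\otimes p}$. Hence $\Phi_n(x\otimes1)$ is an isomorphism, and we may replace $e^{\otimes p}$ by $e^{\otimes p}\circ(x\otimes1)$.

Put $X=\St^{\otimes p}$. This composite is the tensor product of a class in $\Ext^2_{B\times N}(X,X)$ with the identity of $(W^F)^{\otimes p}$. As $X$ is tilting, \eqref{BH} gives $\Ext^2_{B\times N}(X,X)=H^2(N,\End_H(X))$. So the class is the composite of the map $X[-2]\to X\otimes\chi$ coming from $\Omega^2K=\chi$ with a homomorphism $g:X\otimes\chi\to X$ of $(H\times N)$-modules. The functor $\Phi_n$ turns the first factor into an isomorphism.

The map $\Psi_u(g)$ is a direct sum of maps $1\otimes g_c$, with $g_c:A_c\otimes\chi\to A_c$. Under \eqref{sum}, $g$ therefore induces $\bigoplus_c g_c\otimes1$. At most one $c$ contributes, and then $A_c\otimes\chi$ and $A_c$ are stably indecomposable and not isomorphic. So $g_c$ is radical, and hence so is $g_c\otimes1$.
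\end{proof}

Let $\kappa_a$ be the additive function on tilting modules with $\kappa_a(T(m))=\kappa(m+1,a)$.

\begin{lemma}\label{comb}
Let $p$ be odd and $a\leq m$. There are classes $\alpha_1,\alpha_2$ of $N$-modules such that $\kappa_a(T(m))=\alpha_1+\alpha_2$ and $\kappa_a(E\otimes T(m))=(q+q^{-1})\alpha_1+\br2\alpha_2$.
\end{lemma}

\begin{proof}
We use induction on $m$. Write $m+1=pb'+i$ and $a=pa'+j$ as in \eqref{kappa}. An easy induction gives $\kappa(b,b-1)=1$ for all $b$. If $a'=b'$, it follows that $\kappa(m+2,a)=\br{i-j+1}$, even when $i=p-1$. So (3b) gives $\kappa_a(E\otimes T(m))=\br2\br{i-j}$, and we take $\alpha_1=0$.

Let $a'<b'$, and put $W=T(b'-1)$ and $\alpha=\kappa_a(\tW)$. Then $\kappa_a(T(p-1+i')\otimes W^F)=\{i'\}\alpha$ for $0\leq i'<p$. If $i\leq p-2$, the characters in (2.1a) show that $\kappa_a(E\otimes T(m))=(q+q^{-1})\{i\}\alpha$, and we take $\alpha_2=0$.

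If $i=p-1$, then $\kappa_a(T(m))=2q^{p-1}\alpha$ and
$$E\otimes T(m)\cong(T(2p-3)\otimes W^F)\oplus(\St\otimes(E\otimes W)^F).$$
The first summand contributes $q^{p-1}(q+q^{-1})\alpha$. By \eqref{kappa} and induction, the second contributes $q^{p-1}((q+q^{-1})\alpha_1'+\br2\alpha_2')$, where $\alpha_1'+\alpha_2'=\alpha$. Take $\alpha_1=q^{p-1}(\alpha+\alpha_1')$ and $\alpha_2=q^{p-1}\alpha_2'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We show that $\cD_a(T(m))=\kappa(m+1,a)$ by induction on $m$. We may assume that $a\leq m$. Write $m+1=pb'+i$ and $a=pa'+j$ as before. Lemma~\ref{top} covers the case $a'=b'$, and Lemma~\ref{steinberg} covers the case $i=0$. So let $a'<b'$ and $i>0$. Put $W=T(b'-1)$ and $Y=\cD_a(\tW)$. Then $T(m)=T(p-1+i)\otimes W^F$, and it remains to prove that
\begin{equation}\label{goal}
\cD_a(T(m))\cong\Omega^iY\oplus\Omega^{-i}Y.
\end{equation}
Both sides vanish if $a=0$, so let $a\geq1$.

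Suppose first that $p=2$. Here $T(2)^{\otimes2}=E^{\otimes4}\cong T(4)\oplus2T(2)$. The group $N$ lies in a normal $2$-subgroup of $S_4$, so it acts trivially on the simple multiplicity spaces. Thus $\Psi_0(T(2)^{\otimes2})=E\oplus K\oplus K$ with trivial action, and \eqref{descent} gives
$$\cD_a(T(m))\cong D_{a-1}(E\otimes W^{\otimes2})\oplus2D_{a-1}(W^{\otimes2}).$$
The first term is stably zero by Lemma~\ref{vanish}, since $E\otimes W^F=T(2b'-1)$ and $a<2b'$. The second is $2Y$, by \eqref{sum}.

Now let $p$ be odd. For $1\leq|s|\leq p$, every summand of $L(|s|-1)\otimes\tW$ has highest weight at least $pb'-1>a-1$. By Lemma~\ref{twist}, $\gamma$ is an isomorphism on $\tW\otimes K_s$, and $\cD_a(\tW\otimes K_s)\cong\Omega^sY$, for all $|s|\leq p$. Tensoring \eqref{seq3} with $W^F$ thus gives a triangle
$$\Omega^pY\to\cD_a(\St\otimes(E\otimes W)^F)\to\Omega^{-p}Y\stackrel{\delta}{\to}\Omega^{p-1}Y.$$
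The summands of $E\otimes W$ have highest weight at most $b'<m$. So induction and Lemmas~\ref{steinberg} and~\ref{comb} show that the middle term has class $(q+q^{-1})Y_1+\br2Y_2$, where $Y_1+Y_2=q^{p-1}Y$. By \eqref{kappa} and \eqref{ring}, $Y$ is a sum of terms $q^s\br\ell$ with $s$ of fixed parity. Since $q^{2p-2}=1$, Lemma~\ref{AR} applies to $\Omega^{p-1}Y$. Hence $\delta$ annihilates radical maps.

The map $\cD_a(e):\cD_a(\tW\otimes K_{2-p})\to\cD_a(\tW\otimes K_{-p})$ is radical, by Lemma~\ref{radical} and the naturality of $\gamma$. Therefore $\delta\circ\cD_a(e^{p-i})=0$. By Lemma~\ref{pullback}, this is the connecting map for an exact sequence
$$0\to\tW\otimes K_{t+i}\to T(m)\otimes K_t\to\tW\otimes K_{t-i}\to0$$
with $t=p-i$. The isomorphisms $\gamma$ identify the connecting maps of its twists for $0\leq t\leq p-i$. So the triangle for $t=0$ splits, and this is \eqref{goal}.
\end{proof}

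Since $E^{\otimes pk}=(E^{\otimes k})^{\otimes p}$ and $\cD_a$ is additive, we obtain the following. Here $k$ may be divisible by $p$.

\begin{corollary}
Let $\lambda=(\lambda_1,\lambda_2)$ be a $p$-regular partition of $pk$ and let $n=\lambda_1-\lambda_2$. Embed $N$ diagonally in $S_{pk}$, and write $E^{\otimes k}\cong\bigoplus d_mT(m)$. If $n\equiv0$ or $-2\pmod p$, then the restriction of $D^\lambda$ to $N$ has class $\sum_md_m\kappa(m+1,\lfloor n/p\rfloor)$. Otherwise it is projective.
\end{corollary}

Together with $\dim D^\lambda$, this gives the Jordan form on $D^\lambda$ of a product of $k$ disjoint $p$-cycles.

\section{The $p$th symmetric power of a tilting module}
Let $\cS$ be the quotient of $D^b(B)$ by the thick subcategory generated by the modules $\St\otimes K_s$. Every $e$-free module is zero in $\cS$. Indeed, a free generator of largest weight is killed by $e_1,e_2,\ldots$, so it generates a submodule $\St\otimes K_s$ with $e$-free quotient.

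The cone of $x\otimes1_V$ is zero in $\cS$ for every $V$. Also $x\otimes1_{\St}=0$ by \eqref{BH}, because $\St\otimes\Delta(2p-2)$ is an extension of tilting modules. Hence some power of $x$ vanishes on each object of the thick subcategory. So $\cS$ is obtained by inverting $x$ (compare~\cite{Ba}):
\begin{equation}\label{colim}
\Hom_{\cS}(V,V')=\varinjlim_t\ \Ext_B^{2t}(V,V'\otimes K_{2pt}).
\end{equation}

We call an $H$-module $Z$ \emph{admissible} if $\St\otimes Z$ is tilting. Such modules also arise in the theory of higher Verlinde categories (see~\cite{N}). If $Z$ is admissible and $T$ is a negligible tilting module, then so is $T\otimes Z$, by (2.1b). It follows that $\Ext^1_H(T,Z)=\Ext^1_H(Z,T)=0$, and that tensor products of admissible modules are admissible. So are their duals and summands.

\begin{lemma}\label{faithful}
If $Z$ and $Z'$ are admissible, then $\Hom_H(Z,Z')\to\Hom_{\cS}(Z,Z')$ is surjective. Its kernel consists of the maps which factor through a negligible tilting module.
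\end{lemma}

\begin{proof}
Put $V=Z^*\otimes Z'$. Under \eqref{BH}, $x$ corresponds to a non-zero element of $\Ext_H^1(K,\Delta(2p-2))$. This space is spanned by the class of
$$0\to\Delta(2p-2)\to T(2p-2)\to K\to0.$$
Tensor this sequence with $V$. We find that the first map of the direct system \eqref{colim} is surjective, and that the maps in its kernel factor through $T(2p-2)\otimes Z'$. It remains to show that the later maps in the system are bijective.

Let $T$ be a negligible tilting module and $n=n_0+pn_1$ with $0\leq n_0<p$. Since $T$ is $H_1$-injective,
$$H^i(H,T\otimes L(n))\cong H^i(H,\Psi_0(T\otimes L(n_0))\otimes L(n_1)).$$
By (2.1d) this vanishes if $n<ip^2$. So, by \eqref{BH}, $H^i(B,V\otimes\St\otimes K_s)=0$ whenever $0\leq s-2<(i-1)p^2$. For $t\geq1$ this applies to $s=2pt+p-1$ with $i\geq2t$, and to $s=2pt+p+1$ with $i\geq2t+1$. By \eqref{seq2}, multiplication by $x$ is therefore bijective on $H^{2t}(B,V\otimes K_{2pt})$.
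\end{proof}

If $Z$ has no negligible tilting summand, then the kernel in Lemma~\ref{faithful} lies in the radical of $\End_H(Z)$ when $Z'=Z$. For admissible modules of this kind, isomorphisms and direct sum decompositions therefore lift from $\cS$.

For a $B$-module $V$ put $h(V)=\ker e/\im e^{p-1}$, which is again a $B$-module. The next lemma is an infinitesimal form of the periodicity found by Almkvist and Fossum~\cite{AF}. Part (iii) is essentially the computation behind Troesch's complexes~\cite{T}.

\begin{lemma}\label{sym}
Let $0\leq m<p$.
\begin{itemize}
\item[(i)] $S^n(L(m))$ is $e$-free for $p-m\leq n<p$.
\item[(ii)] The projection $S^p(L(m))\to K_{-pm}$ has $e$-free kernel.
\item[(iii)] If $V$ is $e$-free, then $S^p(V)$ is the direct sum of a trivial and a free module over $K[e]/(e^p)$, and $v\mapsto v^p$ induces an isomorphism of $B$-modules $(V/eV)^F\cong h(S^p(V))$.
\end{itemize}
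\end{lemma}

\begin{proof}
For $m\geq1$, multiplication by a highest weight vector gives an exact sequence
$$0\to S^{n-1}(L(m))\otimes K_m\to S^n(L(m))\to S^n(L(m-1))\otimes K_{-n}\to0.$$
Part (i) holds for $m=p-1$, since $S^n(\St)$ is a summand of $\St^{\otimes n}$. The sequence then gives (i) by downward induction on $m$, and (ii) by upward induction. For (iii), write $V$ as a sum of free graded $K[e]/(e^p)$-modules of rank one. The mixed terms in $S^p(V)$ are free by (i). By (ii), the summand generated by $v$ contributes $Kv^p$ and a free module. For $j>0$ the element $(e^jv)^p$ lies in this free module and is killed by $e$, so it is zero in $h(S^p(V))$.
\end{proof}

Let $0\to V'\to V\to V''\to0$ be an exact sequence of $e$-free modules. The kernel of $S^p(V)\to S^p(V'')$, taken modulo $S^p(V')$, is filtered by the $e$-free modules $S^j(V')\otimes S^{p-j}(V'')$ with $0<j<p$. Thus $S^p$ takes such sequences to triangles in $\cS$, naturally in the sequence.

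\begin{proposition}\label{split}
Let $W=T(w)$ and $0<i<p$. Then, in $\cS$,
$$S^p(T(p-1+i)\otimes W^F)\cong S^p(\tW\otimes K_i)\oplus S^p(\tW\otimes K_{-i}).$$
\end{proposition}

\begin{proof}
Put $Z=S^p(\tW)$. Let $\delta$ be the connecting map obtained by tensoring \eqref{seq3} with $W^F$ and applying $S^p$. We omit twists by characters from the notation for maps. By Lemma~\ref{pullback}, it suffices to prove that $\delta\circ S^p(e)=0$ in $\cS$.

Let $\varphi\in\End_U(W)$ have weight $\nu>0$, and put $\widehat\varphi=S^p(1\otimes\varphi^F)\in\End_U(Z)$. The pullback of $0\to W\otimes K_1\to W\otimes E\to W\otimes K_{-1}\to0$ along $\varphi$ lies in $\Ext_B^1(W,W\otimes K_{2-\nu})$, which is zero by \eqref{BH}. Hence $\delta\widehat\varphi=0$. The ring $H^*(U,K)$ acts centrally up to sign, and $x$ is invertible in $\cS$. So it is enough to show that, for large $t$, the class $x^tS^p(e)\in\Ext_U^{2t}(Z,Z)$ is a sum of products $\xi\widehat\varphi$ with $\xi\in H^*(U,K)$ and $\varphi$ of positive weight.

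We use the multiplicative spectral sequence
$$E_2^{a,b}=H^a(U/U_1,\Ext_{U_1}^b(Z,Z))\Longrightarrow\Ext_U^{a+b}(Z,Z).$$
Say that a class of degree $d$ and weight $\nu$ has \emph{excess} $\nu+pd$. Since $x$ has weight $-2p$ and $S^p(e)$ has weight $2p$, our class has excess $2p$. Classes in $H^a(U/U_1,K)$ have weight at most $-2pa$, and so excess at most $-pa$. For large $t$, therefore, $E_2^{2t,0}$ has no class of excess $2p$.

By Lemma~\ref{sym}(iii), $h(Z)$ is a twist of $W^{F^2}$ by a character, and $\Ext^b_{U_1}(Z,Z)\cong H^b(U_1,K)\otimes\End_K(h(Z))$ for $b>0$. As $e_1$ acts as zero on this module, the K\"unneth formula gives
$$E_2^{a,b}=\bigoplus_{c+d=a}H^b(U_1,K)\otimes\Ext^c_{K[e_1]/(e_1^p)}(K,K)\otimes H^d(U,\End_K(W))^{F^2}$$
for $b>0$. The first factor has excess $0$ or $p-2$, according as $b$ is even or odd. The second has excess at most $0$. So a class of excess $2p$ requires a third factor of positive excess.

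A class of weight $\nu$ in $H^d(U,\End_K(W))$ lies in $\Ext_B^d(W,W\otimes K_{-\nu})$ and contributes excess $p^2\nu+pd$. If $d>0$, then \eqref{BH} and (2.1d) force $\nu\leq-2$ and $d-1\leq(-\nu-2)/p$, so this excess is negative. Hence $d=0$ and $\nu>0$.

Thus the part of $E_2$ of degree $2t$ and excess $2p$ is spanned by products of the elements $\widehat\varphi\in E_2^{0,0}$ with classes from the spectral sequence for $H^*(U,K)$. The latter degenerates, by the K\"unneth formula. So these products are permanent cycles, represented by elements $\xi\widehat\varphi$. Induction along the filtration shows that the elements $\xi\widehat\varphi$ span the part of $\Ext_U^{2t}(Z,Z)$ of excess $2p$.
\end{proof}

\section{Lie powers of degree $pk$}
Let $S_r$ act on the left of $V^{\otimes r}$ by place permutations. The Lie module $\Lie(r)$ is the right ideal of $KS_r$ generated by the Dynkin element $\omega_r$, and $L^r(V)=\Lie(r)V^{\otimes r}$. Let $M^p(V)$ be the kernel of $V\otimes S^{p-1}(V)\to S^p(V)$; this is the $p$th metabelian Lie power. Let $\varepsilon$ and $\varepsilon_0$ be the idempotents of the trivial representations of $Q$ and $S_{p-1}$. Let $I_0$ be the kernel of the augmentation $\varepsilon_0KS_p\to K$, so that $I_0\cong\Omega K$ and $I_0V^{\otimes p}\cong M^p(V)$. The decomposition of $L^p(V)$ given by the last ideal in the following lemma is due to Bryant and St\"ohr~\cite{BSt}.

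\begin{lemma}\label{ideals}
There is an idempotent $\varepsilon_1$ orthogonal to $\varepsilon_0$ such that the right ideals $\Lie(p)$, $\varepsilon yKS_p$ and $I_0\oplus\varepsilon_1KS_p$ differ by left multiplication by units. Moreover $\eta(D)=\dim D-p\dim\varepsilon yD$ for every $N$-module $D$.
\end{lemma}

\begin{proof}
The module $\Lie(p)$ is the direct sum of $\Omega K$ and a projective module \cite[Section 3]{ES}. Its Brauer character has degree $(p-1)!$ and vanishes off the identity (see \cite[Chapter 8]{Re}). The right $N$-module $\varepsilon yKN$ is the Heller translate of $K$, and it is regular on restriction to $Q$. So the induced module $\varepsilon yKS_p$ has the same Brauer character as $\Lie(p)$ and, by the Green correspondence, the same non-projective part. Hence the two are isomorphic.

The injective hull of $\Lie(p)$ is a summand of $KS_p$, so $\Lie(p)\cong I_0\oplus\varepsilon_1KS_p$ for a suitable $\varepsilon_1$. An isomorphism between right ideals extends to their injective hulls, and then to an automorphism of the regular module. So it is given by a unit.

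Finally let $D=\chi^t\otimes J_\ell$. Then $\dim\varepsilon yD$ counts the trivial characters among $\chi^{t-\ell+2},\ldots,\chi^t$. For $\ell=p$ there is exactly one. For the basis element $q^s\br\ell$ we have $2t=s+\ell-1$, and we recover \eqref{eta}.
\end{proof}

In particular $L^p(V)\cong\varepsilon yV^{\otimes p}\cong M^p(V)\oplus\varepsilon_1V^{\otimes p}$.

\begin{lemma}\label{admissible}
If $T$ is tilting, then the kernel, image and cokernel of $\varepsilon y$ on $T^{\otimes p}$ are admissible.
\end{lemma}

\begin{proof}
Since $y$ permutes the eigenspaces of $Q$, it is enough to prove this for $y$. Let $Y=\St\otimes T^{\otimes p}$. Consider the periodic complex with all terms $Y$ and with differentials alternately $y$ and $y^{p-1}$. Its homology in each degree is the tilting module $\St\otimes T^F$. So its cycles $Y_j$ and boundaries $Y_j'$ fit into exact sequences
$$0\to Y_j\to Y\to Y_{j+1}'\to0,\qquad0\to Y_j'\to Y_j\to\St\otimes T^F\to0.$$
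For $i\geq1$ these give
\begin{align*}
\Ext_H^i(\Delta(n),Y'_{j+1})&\cong\Ext_H^{i+1}(\Delta(n),Y'_j),\\
\Ext_H^i(Y'_j,\nabla(n))&\cong\Ext_H^{i+1}(Y'_{j+1},\nabla(n)).
\end{align*}
The groups vanish for large $i$, and hence for all $i\geq1$. Thus $Y_j'$ is tilting. So are $Y_j$ and $Y/Y_j'$, being extensions of tilting modules.
\end{proof}

We now define $Z_m$ to be $M^p(T(m))$ with its negligible tilting summands removed. It is admissible, and $Z_0=0$. Proposition~\ref{Zws} will show that this agrees with the notation of Theorem A. For $m\geq1$ the tilting module $T(m)\otimes S^{p-1}(T(m))$ is negligible, by Lemma~\ref{sym}(i) if $m<p-1$. Hence
\begin{equation}\label{shift}
Z_m\cong S^p(T(m))[-1]\quad\text{in }\cS\qquad(m\geq1).
\end{equation}

\begin{proposition}\label{Lp}
For every $m\geq0$,
\begin{equation}\label{chZ}
p\ch Z_m=\sum_n\eta\bigl(D_n(T(m)^{\otimes p})\bigr)\ch T(n)-\ch T(m)^F.
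\end{equation}
If $T=\bigoplus c_mT(m)$ is any tilting module, then
$$L^p(T)\cong\bigoplus_mc_mZ_m\ \oplus\ \bigoplus_n\dim\bigl(\varepsilon yD_n(T^{\otimes p})\bigr)\,T(n).$$
\end{proposition}

\begin{proof}
First let $T=T(m)$. The case $m=0$ is trivial, so let $m\geq1$. The endomorphism $\varepsilon y$ of $T^{\otimes p}$ is the direct sum of an isomorphism and a map $g:X\to X'$ with no invertible component. The isomorphism has image
$$Y=\bigoplus_n\dim\bigl(\varepsilon yD_n(T^{\otimes p})\bigr)T(n).$$
Suppose that $\im g$ had a negligible summand $T(n)$. By Lemma~\ref{admissible}, the inclusion of $T(n)$ would lift to $X$ and the projection onto $T(n)$ would extend to $X'$. This contradicts the choice of $g$.

We have $Y\oplus\im g\cong M^p(T)\oplus\varepsilon_1T^{\otimes p}$. If $n<p-1$, then $I_0D_n(T^{\otimes p})=0$, because $\varepsilon_0T^{\otimes p}$ is negligible. By Lemma~\ref{ideals}, such a $T(n)$ occurs equally often in $Y$ and in $\varepsilon_1T^{\otimes p}$. The Krull--Schmidt theorem now gives $\im g\cong Z_m$. Formula \eqref{chZ} follows from Lemma~\ref{ideals} and Brandt's formula $p\ch L^p(T)=\ch T^{\otimes p}-\ch T^F$.

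For general $T$, the mixed terms in $T^{\otimes p}$ are induced from proper Young subgroups of $S_p$, which have order prime to $p$. They contribute tilting modules to $L^p(T)$ and projective modules to $D_n(T^{\otimes p})$. So $L^p(T)$ is the sum of $\bigoplus c_mZ_m$ and a tilting module. The latter is identified by its character, using \eqref{chZ}.
\end{proof}

\begin{proposition}\label{Zws}
For $w\geq0$ and $|s|\leq p-1$ there is, up to isomorphism, a unique indecomposable admissible module $Z(w,s)$ which is isomorphic in $\cS$ to
$$Y(w,s)=S^p(\St\otimes T(w)^F)\otimes K_{ps}[-1].$$
These modules are pairwise non-isomorphic and satisfy Theorem A(i). The modules $Z_m$ decompose as stated in Theorem A(ii).
\end{proposition}

\begin{proof}
By Lemma~\ref{sym}(iii),
\begin{equation}\label{hY}
h(S^p(\St\otimes T(w)^F)\otimes K_{ps})\cong T(w)^{F^2}\otimes K_{p(s+1-p)}.
\end{equation}
Restriction defines a functor from $\cS$ to the stable category of graded $K[e]/(e^p)$-modules. The character of \eqref{hY} determines $w$ and $s$, so the objects $Y(w,s)$ are non-zero and pairwise non-isomorphic.

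Let $m=pw+p-1$. Then $Z_m\cong Y(w,0)$ in $\cS$, by \eqref{shift}. The exact sequence defining $M^p(T(m))$ has $e$-free middle term. So the $B$-module $\ker e^{p-1}/\im e$ of $Z_m$ is a twist of \eqref{hY} by a character, and it is indecomposable by \eqref{BH}. Thus all but one of the indecomposable summands of $Z_m$ are $e$-free. An $e$-free admissible module is a negligible tilting module, by Lemma~\ref{faithful}. Hence $Z_m$ is indecomposable. It follows that $Y(w,0)$ has a local endomorphism ring, and so does each twist $Y(w,s)$.

If $m=pw+p-1+i$ with $0<i<p$, then $Z_m\cong Y(w,i)\oplus Y(w,-i)$ in $\cS$, by \eqref{shift} and Proposition~\ref{split}. By Lemma~\ref{sym}(ii) we have $Y(0,s)\cong K_{p(s+1-p)}[-1]$, and $Z_m\cong Y(0,p-1-m)$ for $1\leq m\leq p-2$. Lemma~\ref{faithful} now gives the existence and uniqueness of $Z(w,s)$ and the decomposition of every $Z_m$.

Over $K[e]/(e^p)$, the non-projective part of $Z(w,s)$ consists of $\dim T(w)$ Jordan blocks of size $p-1$. So if $Z(w,s)$ is tilting, then it is $T(p-2)$. Finally, \eqref{seq1} and \eqref{seq2} give $T(p-2)\cong K_p[1]\cong K_{-p}[-1]\cong Y(0,p-2)$ in $\cS$.
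\end{proof}

\begin{proof}[Proof of Theorems A and B]
The Decomposition Theorem of Bryant and Schocker~\cite{BS} shows that, for any module $V$ for any group, and $r=pk$ with $p\nmid k$,
\begin{equation}\label{BS}
L^r(V)=L^p(L^k(V))\oplus B_r,
\end{equation}
where $B_r$ is a direct summand of $V^{\otimes r}$. For $V=E$ the module $B_r$ is tilting. Theorem A therefore follows from \eqref{coprime} and Propositions~\ref{Lp} and~\ref{Zws}.

Brandt's formula \eqref{brandt} holds in every degree. Separating the divisors of $r$ which are multiples of $p$, we find
$$\ch L^r(E)=\frac1r\sum_{d\mid k}\mu(d)(z^d+z^{-d})^{r/d}-\frac1p\ch L^k(E)^F.$$
Subtracting $\sum l_m\ch Z_m$ and using \eqref{chZ} gives
\begin{align*}
\sum_nt_n\ch T(n)={}&\frac1r\sum_{d\mid k}\mu(d)(z^d+z^{-d})^{r/d}\\
&-\frac1p\sum_{m,n}l_m\,\eta\bigl(D_n(T(m)^{\otimes p})\bigr)\ch T(n).
\end{align*}
Taking Brauer characters of $\pi^{r/d}$ on the weight spaces of $E^{\otimes r}$ shows that $(z^d+z^{-d})^{r/d}=\sum_\lambda\beta^\lambda(\pi^{r/d})\ch T(\lambda_1-\lambda_2)$. If $l_m\neq0$, then $pm\equiv r\equiv n\pmod2$. In that case $n$ is linked to $pm$ exactly when $n\equiv0$ or $-2\pmod p$. The formula for $t_n$ now follows from Theorem C.

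It remains to interpret $t_n$ in $\Lie(r)$. A right ideal of $KS_r$ with no projective summand lies in the radical. So the projective cover of $D^\lambda$ occurs in a right ideal $I$ with multiplicity $\dim ID^\lambda$. Apply \eqref{BS} to the natural module for $\GL(r,K)$ and take multilinear parts. We obtain $\Lie(r)=I'\oplus I''$, where $I''$ is generated by an idempotent. The ideal $I'$ is generated by the product of $\omega_p$, acting on $p$ blocks of length $k$, with the idempotents $\omega_k/k$ on these blocks. Truncation to $\GL(2,K)$ gives $L^r(E)=L^p(L^k(E))\oplus I''E^{\otimes r}$. The module $T(n)$ occurs $\dim I''D^\lambda$ times in the second summand, while
$$\dim I'D^\lambda=\dim\omega_pD_n(L^k(E)^{\otimes p})=\dim\varepsilon yD_n(L^k(E)^{\otimes p}).$$
By Proposition~\ref{Lp}, $t_n=\dim I'D^\lambda+\dim I''D^\lambda$, as required.
\end{proof}

For $p=2$ the next statement was proved by Erdmann and Johnson~\cite{EJ}.

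\begin{corollary}
Let $p\nmid k$. Then $L^{pk}(E)$ is a tilting module if and only if $k\leq3$.
\end{corollary}

\begin{proof}
By Theorem A, $Z_m$ is tilting if and only if $m\leq1$. The highest weight of $L^k(E)$ is $1$ for $k=1$, and $k-2$ for $k\geq2$.
\end{proof}

We end with three examples. For $p=2$ we have $L^5(E)\cong T(3)\oplus T(1)$, and Theorems A and B give
$$L^{10}(E)\cong T(8)\oplus2T(6)\oplus5T(4)\oplus T(2)\oplus T(0)\oplus Z(1,0).$$
For $p=3$ we have $L^4(E)\cong T(2)$ and $L^5(E)\cong T(3)$, and so
\begin{align*}
L^{12}(E)\cong{}&T(10)\oplus4T(8)\oplus12T(6)\oplus9T(4)\oplus26T(2)\oplus Z(0,0),\\
L^{15}(E)\cong{}&T(13)\oplus6T(11)\oplus22T(9)\oplus37T(7)\\
&\oplus103T(5)\oplus95T(3)\oplus T(1)\oplus Z(0,-1).
\end{align*}
The three non-tilting summands have dimensions $6$, $5$ and $8$ respectively. The summands $T(0)$ of $L^{10}(E)$ and $T(1)$ of $L^{15}(E)$ arise as $Z(0,p-2)$.

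\end{document}
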